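\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\ii}{\mathbf i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Dimension-free bounds with relative strength]{Dimension-free perturbation bounds with relative strength: the sharp order for eigenspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tran and Vu refined the Davis--Kahan theorem by replacing the norm of the noise with its relative strength. Their bound carries dimensional factors, and it requires the spectral gap to exceed the second-order shift of the eigenvalues. We prove a dimension-free bound in which the gap only has to exceed the non-scalar part of this shift. We also prove a multiscale bound that does not involve the norm of the noise.

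As a consequence, we determine the order of magnitude of the perturbation of the leading $p$-dimensional eigenspace of an \emph{arbitrary} symmetric matrix under Wigner noise with $4+\varepsilon$ moments. The expected error is comparable to the minimum of $1$ and
\[
\Big(\sum_{j>p}(\lambda_p-\lambda_j)^{-2}+\sum_{i\le p}(\lambda_i-\lambda_{p+1})^{-2}\Big)^{1/2}.
\]
There is no logarithmic factor, and no assumption on the rank, on $p$, or on the size of the gap.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Perturbation of eigenspaces}
Let $A$ (the signal) and $E$ (the noise) be real symmetric $n\times n$ matrices, and put $\tilde A=A+E$. Write $\lambda_1\ge\dots\ge\lambda_n$ for the eigenvalues of $A$, and $u_1,\dots,u_n$ for orthonormal eigenvectors. For $S\subset\{1,\dots,n\}$, set
\[
\Pi_S=\sum_{i\in S}u_iu_i^T,\qquad \delta_S=\min_{i\in S,\,j\notin S}|\lambda_i-\lambda_j|.
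\]
We always assume $\delta_S>0$. If $S=\{1,\dots,p\}$, we write $\Pi_p$ and $\delta_p$. A tilde marks the same objects for $\tilde A$. The Davis--Kahan theorem \cite{DK} gives $\|\tilde\Pi_S-\Pi_S\|=O(\|E\|/\delta_S)$, which is often far from the truth.

\subsection{The Tran--Vu bound}
Fix a \emph{safe distance} $\bar\lambda\ge\delta_S$ and a set $N\supset S$ such that $|\lambda_j-\lambda_k|\ge\bar\lambda$ whenever $j\notin N$ and $k\in S$. Put $p=|S|$, $r=|N|$, $P=\Pi_N$ and $Q=I-P$. Define
\[
x=\max_{i,j\in N}|u_i^TEu_j|,\qquad
y=\max_{i\ne j\in N,\ k\in S}|u_i^TEQ(\lambda_k-A)^{-1}QEu_j|,\qquad
w=\max_{i\in N}\|Eu_i\|.
\]

\begin{theorem}[Tran and Vu {\cite[Theorem 2.4]{TV}}]\label{thm:TV}
Under the assumption
\[
(\mathbf{D0}):\qquad \delta_S\ge\max\{12rx,\ 144rw^2/\bar\lambda\},
\]
one has
\[
\|\tilde\Pi_{\tilde S}-\Pi_S\|\le 12\sqrt{pr}\,\frac{x+y}{\delta_S}+12\sqrt p\,\frac{\|E\|}{\bar\lambda}.
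\]
Here $\tilde S$ indexes the eigenvalues of $\tilde A$ inside a contour $\Gamma$ that encloses exactly the $\lambda_k$, $k\in S$. The contour stays $\delta_S/2$ away from the spectrum of $A$, and $\bar\lambda/2$ away from the $\lambda_j$, $j\notin N$.
\end{theorem}

This theorem raises three questions. Are the dimensional factors needed? Must the gap exceed $w^2/\bar\lambda$? And for random noise, what is the true size of the error when $A$ is arbitrary? Theorem \ref{thm:main} answers the first two. Theorem \ref{thm:random} answers the third for Wigner noise.

\smallskip\noindent\textbf{Notation.} $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. An inverse placed between two copies of a projection is taken on the range of that projection. The letters $c,C$ denote positive constants, which may change from line to line. They are absolute in deterministic statements. In probabilistic statements they depend only on $\varepsilon$ and $K$ in \eqref{eq:moment}. We write $a\asymp b$ for $cb\le a\le Cb$.

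\section{New perturbation bounds for eigenspaces}

\subsection{The case of a general $S$}
Assume $\|E\|\le\bar\lambda/12$; otherwise the bounds of this subsection are trivial. Let $\Omega$ be the set of $z\in\mathbb C$ with $\min_{k\in S}|z-\lambda_k|<\bar\lambda/2$. On $\Omega$ we have $\|Q(z-Q\tilde AQ)^{-1}Q\|\le12/(5\bar\lambda)$, so the \emph{self-energy}
\[
\Sigma(z)=PEP+PEQ(z-Q\tilde AQ)^{-1}QEP
\]
is analytic there.

\begin{definition}
Let $m$ be any scalar analytic function on $\Omega$ that is real on the real axis. Put $P'=P-\Pi_S$ and
\[
\rho=\sup_{z\in\Omega}\|\Sigma(z)-m(z)P\|,\qquad Y=\sum_{k\in S}P'\Sigma(\lambda_k)u_ku_k^T.
\]
\end{definition}

The function $m$ is a common shift of the relevant eigenvalues, and $\rho$ measures the rest of the action of $E$ on them. The matrix $Y$ is the part of this action that couples $S$ to $N\setminus S$.

\begin{theorem}\label{thm:main}
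If $\delta_S\ge4\rho$, then
\begin{equation}\label{eq:main}
\|\tilde\Pi_S-\Pi_S\|\le C\Big(\frac{\|Y\|}{\delta_S}+\frac{\|E\|}{\bar\lambda}\Big).
\end{equation}
With no assumption on the gap, $\|\tilde\Pi_S-\Pi_S\|\le C(\rho/\delta_S+\|E\|/\bar\lambda)$.
\end{theorem}

The choice $m=0$ gives a statement in terms of the unperturbed resolvent.

\begin{corollary}\label{cor:TV}
Suppose that $\delta_S\ge4\|PEP\|+10\|QEP\|^2/\bar\lambda$. Then \eqref{eq:main} holds with $Y$ replaced by
\[
Y_0=\sum_{k\in S}P'\big(E+EQ(\lambda_k-A)^{-1}QE\big)u_ku_k^T,\qquad\text{and}\qquad \|Y_0\|\le\sqrt{p(r-p)}\,(x+y).
\]
Assumption $(\mathbf{D0})$ implies this hypothesis, and it also implies $\tilde S=S$.
\end{corollary}

Thus Theorem \ref{thm:main} contains Theorem \ref{thm:TV}, up to the value of the absolute constant. The factor $\sqrt p$ in front of $\|E\|/\bar\lambda$ can be deleted. The factor $\sqrt{p(r-p)}$ is only the cost of estimating a matrix by its largest entry.

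The gain in the hypothesis can be arbitrarily large. Take
\[
A=\diag(\lambda,\lambda-\delta,0,0),\qquad E=\mu\begin{pmatrix}0&I_2\\ I_2&0\end{pmatrix},\qquad S=\{1\},\quad N=\{1,2\},\quad\bar\lambda=\lambda.
\]
Then $\Sigma(z)=(\mu^2/z)P$, so we may take $\rho=0$, and our theorem applies for every $\delta\in(0,\lambda)$. Assumption $(\mathbf{D0})$ asks for $\delta\ge288\mu^2/\lambda$.

\subsection{A bound with no safe distance}\label{sec:multi}
For $S=\{1,\dots,p\}$, we can use all scales at once. Fix $\tau\in\mathbb R$ and put
\[
B=A-\tfrac12(\lambda_p+\lambda_{p+1})I,\qquad F=E+\tau I,\qquad H=B+F.
\]
For $k\ge0$ let $d_k=2^k\delta_p$. Let $P_k$ be the spectral projection of $B$ onto $(-d_k,d_k)$, let $Q_k=I-P_k$, and let
\[
\Sigma_k(z)=P_kFP_k+P_kFQ_k(z-Q_kHQ_k)^{-1}Q_kFP_k.
\]

\begin{theorem}\label{thm:multi}
Let $0\le\beta\le1/100$. Suppose that for every $k\ge0$ and both $z\in\{0,d_k/2\}$, the matrix $\Sigma_k(z)$ is defined, and there is a real $a_k(z)$ with
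\[
|a_k(z)|\le\beta d_k,\qquad \|\Sigma_k(z)-a_k(z)P_k\|\le\eta_kd_k.
\]
Put $\eta=(\sum_k\eta_k^2)^{1/2}$. Then $\|\tilde\Pi_p-\Pi_p\|\le C\eta$.

If $\eta\le c$, then moreover $H$ is invertible, it has exactly $p$ positive eigenvalues, and
\begin{equation}\label{eq:inv}
\|H^{-1}-B^{-1}\|_*\le C(\eta+\beta)\|B^{-1}\|_*
\end{equation}
in both the operator norm and the Frobenius norm.
\end{theorem}

\subsection{The structure of the paper}
Section \ref{sec:related} reviews related deterministic results, and Section \ref{sec:method} describes the method. Section \ref{sec:random} states our results for random noise. The deterministic theorems are proved in Section \ref{sec:det}. Section \ref{sec:prob} derives the random results from one main lemma, which is proved in Section \ref{sec:lemma}. The appendix discusses sharpness.

\section{Related results}\label{sec:related}
Theorem \ref{thm:TV} is the closest deterministic result, and the idea of a safe distance comes from it. We postpone the literature on random noise to Section \ref{sec:random}.

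\smallskip\noindent\emph{Comparison with bounds under a moderate gap.} The bound of \cite{TV2} assumes $\delta_p\ge4\|E\|$ and contains a logarithmic factor. Theorem \ref{thm:main} has neither feature.

\smallskip\noindent\emph{Comparison with weighted conditions.} Jirak and Wahl \cite{JW} and Wahl \cite{Wahl} use the whole spectrum, by normalizing the noise with weights built from the eigenvalues. For noise with unit variances, such conditions involve the sum of the inverse gaps. This sum is the size of the common eigenvalue shift. Theorem \ref{thm:multi} discards that shift, and this is why the inverse \emph{squares} of the gaps will appear.

\section{The method of iterated Schur complements}\label{sec:method}
Instead of expanding the resolvent, we eliminate the distant eigenvectors exactly. This is the classical Feshbach--Schur reduction. Its iteration over scales is familiar in mathematical physics \cite{BFS}.

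For random noise, we must estimate each $\Sigma_k(z)$ in operator norm without losing a logarithm. An upper or lower bound for $\Sigma_k(z)$ is a statement about the inertia of an auxiliary deformed Wigner matrix. We prove that this inertia is stable as soon as the Frobenius norm of the deterministic resolvent is small (Lemma \ref{lem:gap}).

This criterion is a nonasymptotic, non-sharp form of Biane's description of the support of a free convolution with the semicircle law \cite{Biane}. See \cite{CDF} for exact separation of eigenvalues, and \cite{BBvH} for nonasymptotic results with logarithmic corrections. Our proof combines a barrier function, in the spirit of \cite{BSS}, with a Bernoulli interpolation, as used in \cite{KY}.

We use three standard facts, in addition to Weyl's inequality and interlacing.
\begin{itemize}
\item[(F1)] If the spectra of Hermitian matrices $M_1,M_2$ are at distance at least $d$, then $\|Z\|\le\frac{\pi}{2d}\|M_1Z-ZM_2\|$ for every $Z$ \cite[Section VII.2]{Bhatia}.
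\item[(F2)] The inertia of a symmetric matrix is the sum of the inertias of an invertible principal block and of its Schur complement. Schur complements may be taken in stages \cite[Chapter 1]{Zhang}.
\item[(F3)] Let $f$ be a vector-valued function of independent variables $\xi_e$, and let $f^e$ not depend on $\xi_e$. Then $\E\|f-\E f\|^2\le\sum_e\E\|f-f^e\|^2$ (the Efron--Stein inequality \cite[Chapter 3]{BLM}).
\end{itemize}

\section{Eigenspace perturbation with respect to random noise}\label{sec:random}
A \emph{Wigner matrix} is a matrix $E=\sum_e\xi_eT_e$, where $e$ runs over the pairs $(a,b)$ with $a\le b$,
\[
T_{(a,b)}=e_ae_b^T+e_be_a^T\quad(a<b),\qquad T_{(a,a)}=\sqrt2\,e_ae_a^T,
\]
and the $\xi_e$ are independent, with mean $0$ and variance $1$. They need not be identically distributed. We assume that for some $0<\varepsilon\le1$ and $K$,
\begin{equation}\label{eq:moment}
\E|\xi_e|^{4+\varepsilon}\le K\quad\text{for all }e.
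\end{equation}
Gaussian $\xi_e$ give the GOE.

\subsection{Existing results}
Suppose first that $A$ has rank $r$ and $\lambda_p>0$. O'Rourke, Vu and Wang \cite{OVW1} obtained a bound of the form
\[
\sqrt p\Big(\frac{\sqrt r}{\delta_p}+\frac{\sqrt n}{\lambda_p}+\frac n{\lambda_p\delta_p}\Big),
\]
and the question arose whether the last term is needed. It was removed in the following works, each time under a gap assumption. We omit constants.
\begin{itemize}
\item For rectangular Gaussian noise, Wang \cite{Wang}, improving \cite{OVW2}, proved the bound $\sqrt{p(r+\log n)}/\delta_p+\sqrt n/\lambda_p$ when $\delta_p\ge Cr\sqrt{r+\log n}$.
\item Tran and Vu \cite[Corollary 5.1]{TV} proved $\sqrt p\,(\sqrt r\log^{3/2}n/\delta_p+\sqrt n/\lambda_p)$ for sub-Gaussian noise with equal row variances, when $\delta_p\ge Cr\max\{\sqrt r\log^{3/2}n,\ n/\lambda_p\}$.
\item Liu, Wang and Wang \cite{LWW} treat general variance profiles. They show that the oscillation of the row variances, rather than their size, governs the bias; our $\rho$ is a deterministic analogue of this. For sub-Gaussian Wigner noise, their bound is $\sqrt p\,r\log^2n/\delta_p+\sqrt n/\lambda_p$, when $\delta_p\ge C\sqrt p\,r\log^2n$.
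\end{itemize}

For $A$ of arbitrary rank, the closest result is due to Zhong \cite{Zhong}. He treats $p=1$ and sub-Gaussian noise whose entries are independent in the eigenbasis of $A$. He proves the bound $C\sqrt{\log n}\,(\sum_{j>1}(\lambda_1-\lambda_j)^{-2})^{1/2}$, provided that
\[
\sqrt{q\log n}\;n^{1/q}\,\big\|\big((\lambda_1-\lambda_j)^{-1}\big)_{j>1}\big\|_{q/(q-2)}\le c\quad\text{for some }q\ge2.
\]
Frobenius norm bounds for Gaussian noise, under gap assumptions, appear in \cite{MV}.

\subsection{New results}
Define
\[
\kappa_p=\Big(\sum_{j>p}\frac1{(\lambda_p-\lambda_j)^2}+\sum_{i\le p}\frac1{(\lambda_i-\lambda_{p+1})^2}\Big)^{1/2}.
\]
Let $\partial S$ be the set of $p<n$ such that exactly one of $p,p+1$ lies in $S$.

\begin{theorem}\label{thm:random}
Let $A$ be any real symmetric matrix, and let $E$ be a Wigner matrix satisfying \eqref{eq:moment}. For every $p<n$ with $\delta_p>0$,
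\[
\E\|\tilde\Pi_p-\Pi_p\|\asymp\min\{1,\kappa_p\}.
\]
More generally, for every nonempty proper subset $S$ with $\delta_S>0$,
\[
c\min\Big\{1,\max_{p\in\partial S}\kappa_p\Big\}\le\E\|\tilde\Pi_S-\Pi_S\|\le C\min\Big\{1,\sum_{p\in\partial S}\kappa_p\Big\}.
\]
\end{theorem}

\begin{corollary}\label{cor:random}
In the setting of Theorem \ref{thm:random}, the following hold.
\begin{itemize}
\item[(i)] If $A$ has rank $r$ and $\lambda_p>0$, then $\E\|\tilde\Pi_p-\Pi_p\|\le C(\sqrt r/\delta_p+\sqrt n/\lambda_p)$.
\item[(ii)] If $\lambda_i$ is simple, then $\E\|\tilde u_i\tilde u_i^T-u_iu_i^T\|\asymp\min\{1,(\sum_{j\ne i}(\lambda_i-\lambda_j)^{-2})^{1/2}\}$.
\item[(iii)] For the GOE and any $t>0$, we have $\|\tilde\Pi_p-\Pi_p\|\le C(\kappa_p+t/\delta_p)$ with probability at least $1-e^{-t^2/2}$.
\end{itemize}
\end{corollary}

Part (i) is the two-term bound sought in the works above, with no logarithm, no factor $\sqrt p$ and no gap assumption. For an example of full rank, let the eigenvalues be equally spaced with step $\delta$. The expected error is then of order $\min\{1,1/\delta\}$ for all $p$ and $n$, while $(\mathbf{D0})$ requires $\delta\ge c\sqrt n$.

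Some cases remain open. The exponent $4+\varepsilon$ cannot be lowered below $4$ (see the appendix), but we do not settle the exponent $4$ itself. Our two bounds for general $S$ can differ by the factor $|\partial S|$. We do not treat unequal variances, for which \cite{TV,LWW,Zhong} give bounds, and we prove exponential tails only for the GOE.

\section{Proofs of the deterministic theorems}\label{sec:det}

\subsection{Proof of Theorem \ref{thm:main}}
Put $h=\bar\lambda/16$. Both bounds are trivial unless $\|E\|\le h$, and the second is trivial unless $\delta_S\ge4\rho$. We assume both. Let $R(z)=\Sigma(z)-m(z)P$.

\smallskip\noindent\emph{Step 1: the eigenvalues.} We claim that
\begin{equation}\label{eq:loc}
|\tilde\lambda_i-m(\tilde\lambda_i)-\lambda_i|\le\rho\qquad(i\in S).
\end{equation}
Let $t=\tilde\lambda_i$ and $n_0=\#\{j\notin N:j<i\}$. By Weyl's inequality, $|t-\lambda_i|\le h$. Moreover, $Q\tilde AQ-t$ is invertible on the range of $Q$ and has $n_0$ positive eigenvalues there. Its Schur complement in $\tilde A-t$ is $(A+m(t)-t)P+R(t)$. By (F2), the $(i-n_0)$-th largest eigenvalue of this complement is $0$. The $(i-n_0)$-th largest eigenvalue of $A$ on the range of $P$ is $\lambda_i$. Weyl's inequality now gives \eqref{eq:loc}.

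\smallskip\noindent\emph{Step 2: one window.} Let $I_l=[lh,(l+1)h)$ for $l\in\mathbb Z$. Let the columns of $\tilde U$ be the $\tilde u_i$ with $i\in S$ and $\tilde\lambda_i\in I_l$, and let $D$ be the diagonal matrix of their eigenvalues. Put $z_0=\lambda_i$ for one such $i$. Then $\|D-z_0\|\le2h$. By Cauchy's estimate,
\[
R(z)=\sum_{s\ge0}R_s(z-z_0)^s,\qquad\|R_s\|\le\rho(8h)^{-s}.
\]
Eliminating $Q\tilde u_i$ from the eigenvalue equation gives $(AP+\Sigma(\tilde\lambda_i))P\tilde u_i=\tilde\lambda_iP\tilde u_i$. Hence $Z=P'\tilde U$ satisfies
\begin{equation}\label{eq:syl}
Z(D-m(D))-AZ=\sum_sP'R_sP\tilde U(D-z_0)^s.
\end{equation}

Let $\Pi_0$ be the projection onto the $u_k$ with $k\in S$ and $|\lambda_k-z_0|\le4h$. Since $\tilde UD-A\tilde U=E\tilde U$, fact (F1) gives
\[
\|Q\tilde U\|+\|(\Pi_S-\Pi_0)\tilde U\|\le C\|E\|/h.
\]
On the right side of \eqref{eq:syl}, split $P\tilde U=Z+(\Pi_S-\Pi_0)\tilde U+\Pi_0\tilde U$. The first two pieces contribute at most $\frac43\rho\|Z\|+C\rho\|E\|/h$. For the third piece, telescoping gives
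\[
\|\Pi_0\tilde U(D-z_0)^s-(A-z_0)^s\Pi_0\tilde U\|\le s(4h)^{s-1}\|E\|.
\]
Also $\sum_sP'R_s(A-z_0)^s\Pi_0=Y\Pi_0$, and this series shows that $\|Y\Pi_0\|\le2\rho$. So the third piece contributes at most $\min\{\|Y\|,2\rho\}+C\rho\|E\|/h$.

By \eqref{eq:loc}, the spectrum of $D-m(D)$ is at distance at least $3\delta_S/4$ from the spectrum of $A$ on the range of $P'$. Thus (F1) yields
\[
\|Z\|\le\frac{2\pi}{3\delta_S}\Big(\frac43\rho\|Z\|+\min\{\|Y\|,2\rho\}+C\rho\frac{\|E\|}h\Big).
\]
The coefficient of $\|Z\|$ on the right is at most $2\pi/9<1$. Therefore
\begin{equation}\label{eq:window}
\|(I-\Pi_S)\tilde U\|\le C\Big(\frac{\min\{\|Y\|,\rho\}}{\delta_S}+\frac{\|E\|}{\bar\lambda}\Big).
\end{equation}

\smallskip\noindent\emph{Step 3: all windows.} Let $X=(I-\Pi_S)\tilde\Pi_S$. The two projections have equal rank, so $\|X\|=\|\tilde\Pi_S-\Pi_S\|$. For any matrix $M$, put
\[
\mathcal N(M)=\sum_{|l-l'|\le1}1_{I_{l'}}(A)\,M\,1_{I_l}(\tilde A).
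\]
This is a sum of three block diagonals, so $\|\mathcal N(M)\|\le3\max_l\|M1_{I_l}(\tilde A)\|$. In particular, $\|\mathcal N(X)\|$ is bounded as in \eqref{eq:window}.

Fix $f\in L^1(\mathbb R)$ with $\int f(s)e^{-\ii st}\,ds=1/t$ for $|t|\ge1$. Such an $f$ exists, because a smooth extension of $1/t$ lies in $L^2$ together with its derivative. The matrix
\[
X'=h^{-1}\int f(s)\,e^{\ii sA/h}(I-\Pi_S)E\tilde\Pi_S\,e^{-\ii s\tilde A/h}\,ds
\]
has norm at most $C\|E\|/h$. Since $u_j^TE\tilde u_i=(\tilde\lambda_i-\lambda_j)u_j^T\tilde u_i$, we have $u_j^TX'\tilde u_i=u_j^TX\tilde u_i$ whenever $|\tilde\lambda_i-\lambda_j|\ge h$. Hence $X-\mathcal N(X)=X'-\mathcal N(X')$, which has norm at most $4\|X'\|$. Both bounds follow. \qed

\subsection{Proof of Corollary \ref{cor:TV}}
Let $W=\|QEP\|$. For $m=0$ we have $\rho\le\|PEP\|+12W^2/(5\bar\lambda)\le\delta_S/4$, so \eqref{eq:main} holds. Put
\[
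Z=\sum_{k\in S}Q(\lambda_k-Q\tilde AQ)^{-1}QEu_ku_k^T,
\]
and define $Z_0$ in the same way with $A$ in place of $\tilde A$. Then
\[
ZA-Q\tilde AQZ=QE\Pi_S,\qquad (Z-Z_0)A-A(Z-Z_0)=QEZ.
\]
Two applications of (F1) give $\|Z-Z_0\|\le CW\|E\|/\bar\lambda^2$. Thus
\[
\|Y-Y_0\|=\|P'E(Z-Z_0)\|\le CW^2\|E\|/\bar\lambda^2\le C\delta_S\|E\|/\bar\lambda,
\]
and we may replace $Y$ by $Y_0$. In the eigenbasis of $A$, the matrix $Y_0$ is an $(r-p)\times p$ block with entries bounded by $x+y$.

Under $(\mathbf{D0})$, we have $\|PEP\|\le rx\le\delta_S/12$ and $W^2/\bar\lambda\le rw^2/\bar\lambda\le\delta_S/144$. This implies the hypothesis. For $z\in\Gamma$ and $0\le t\le1$, the Schur complement of the $Q$-block of $A+tE-z$ differs from $(A-z)P$ by at most $\delta_S/10$, so it is invertible. No eigenvalue of $A+tE$ crosses $\Gamma$, and hence $\tilde S=S$. \qed

\subsection{Proof of Theorem \ref{thm:multi}}
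We may assume that $\eta$ is smaller than a suitable absolute constant. Choose $k_*$ with $Q_{k_*}=0$ and $d_{k_*}\ge4\|H\|$; all sums below stop at $k_*$. Put $P_{-1}=0$, $Q_{-1}=I$ and $\Delta_k=P_k-P_{k-1}$. On the range of $\Delta_k$ we have $d_k/2\le|B|<d_k$.

Let $m_k$ be the affine function that agrees with $a_k$ at $0$ and $d_k/2$. On the disc $\mathbb D_k=\{|z|\le d_k/2\}$ we have $|m_k|\le3d_k/100$. Define recursively
\[
\hat\eta_k=3\eta_k+120\sum_{j>k}2^{k-j}\hat\eta_j^2.
\]
Downward induction gives $\hat\eta_k\le4\eta$. It follows that $\|\hat\eta\|_2\le3\eta+480\eta\|\hat\eta\|_2$, so $\|\hat\eta\|_2\le4\eta$.

\smallskip\noindent\emph{Step 1: from two points to a disc.} We show by downward induction that $Q_kHQ_k-z$ is invertible on the range of $Q_k$ for $z\in\mathbb D_k$, that $Q_kHQ_k$ has the inertia of $Q_kBQ_k$, and that
\begin{equation}\label{eq:disc}
\|\Sigma_k(z)-m_k(z)P_k\|\le\hat\eta_kd_k\qquad(z\in\mathbb D_k).
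\end{equation}
The case $k=k_*$ is clear, since $\Sigma_{k_*}=F$.

Suppose that the claim holds for all $j>k$. Then $\|\Sigma_j\|\le d_j/20$ on $\mathbb D_j$. So for $|z|\le d_j/4$, the block
\[
D_j(z)=\Delta_j(B+\Sigma_j(z)-z)\Delta_j
\]
has an inverse of norm at most $5/d_j$, and $D_j(0)$ has the inertia of $B\Delta_j$. This block is the Schur complement of the $Q_j$-block in $Q_{j-1}(H-z)Q_{j-1}$. By (F2), we obtain the first two assertions for $k$, together with the formula
\[
\Sigma_k=P_k\Big(F-\sum_{j>k}W_j\Big)P_k,\qquad W_j=P_{j-1}\Sigma_j\Delta_jD_j^{-1}\Delta_j\Sigma_jP_{j-1}.
\]
The scalar $m_j$ does not contribute to off-diagonal blocks, so $\|W_j(z)\|\le5\hat\eta_j^2d_j$ for $|z|\le d_j/4$.

The function $g(z)=W_j(z)-W_j(0)-zW_j'(0)$ has a double zero at $0$. The Schwarz lemma gives $\|g(z)\|\le15\hat\eta_j^2d_j(4|z|/d_j)^2$. The error of affine interpolation of $W_j$ at $0$ and $d_k/2$ equals $g(z)-(2z/d_k)g(d_k/2)$. On $\mathbb D_k$, it is therefore at most $120\cdot2^{k-j}\hat\eta_j^2d_k$. The affine interpolant of $\Sigma_k-m_kP_k$ has norm at most $3\eta_kd_k$ on $\mathbb D_k$. This proves \eqref{eq:disc}.

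The inertia argument also applies to $k=-1$. So $H$ is invertible, and $\tilde\Pi_p=1_{(0,\infty)}(H)$.

\smallskip\noindent\emph{Step 2: the projections.} Let the columns of $\tilde U$ be orthonormal eigenvectors of $H$ with eigenvalues in $(0,d_k/4]$, and let $D$ be the diagonal matrix of these eigenvalues. Expanding $\Sigma_k-m_kP_k$ at $0$, as in \eqref{eq:syl}, gives
\[
\|P_k\tilde U(D-m_k(D))-BP_k\tilde U\|\le2\hat\eta_kd_k.
\]
Write $\Pi^\perp=I-\Pi_p$. We apply (F1) in two ways. First, multiply on the left by $\Pi^\perp\Delta_k$, on whose range $B\le-d_k/2$. Second, multiply on the left by $\Pi^\perp$ and keep only the eigenvalues above $d_k/8$. In both cases the two spectra are at distance at least $d_k/20$. Hence
\[
\|\Pi^\perp\Delta_k1_{(0,d_k/4]}(H)\|+\|\Pi^\perp P_k1_{(d_k/8,d_k/4]}(H)\|\le C\hat\eta_k.
\]
Now
\[
\Pi^\perp\tilde\Pi_p=\sum_{k\ge0}\Pi^\perp\Delta_k1_{(0,d_k/4]}(H)+\sum_{k\ge1}\Pi^\perp P_{k-1}1_{(d_k/8,d_k/4]}(H).
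\]
The terms of the first sum have orthogonal ranges, and those of the second have orthogonal row spaces. So each sum has norm at most $C\|\hat\eta\|_2\le C\eta$.

\smallskip\noindent\emph{Step 3: the inverse.} Block elimination at $z=0$ gives $H=L^T\mathcal DL$, where
\[
\mathcal D=\sum_kD_k(0),\qquad L=I+\sum_k\Delta_kD_k(0)^{-1}\Delta_k\Sigma_k(0)P_{k-1}.
\]
We have $\|L-I\|\le5\eta$ and $\|\mathcal D^{-1}(B-\mathcal D)\|\le5(\eta+\beta)$. Since $\mathcal D^{-1}-B^{-1}=\mathcal D^{-1}(B-\mathcal D)B^{-1}$ and $H^{-1}=L^{-1}\mathcal D^{-1}L^{-T}$, estimate \eqref{eq:inv} follows. \qed

\section{Proofs of the results in Section \ref{sec:random}}\label{sec:prob}
We will use the identities
\begin{equation}\label{eq:T}
\sum_eT_eMT_e=(\tr M)I+M^T,\qquad\sum_e\|XT_ev\|^2=\|X\|_F^2\|v\|^2+\|X\bar v\|^2,
\end{equation}
and the following main lemma.

\begin{lemma}\label{lem:gap}
Let $B$ be any invertible real symmetric matrix with $\|B^{-1}\|_F\le c$, and let $\gamma=\varepsilon/2$. With probability at least
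\[
1-C\|B^{-1}\|_F^{2-\gamma}\,\|B^{-1}\|^{\gamma},
\]
the matrix $B+E+(\tr B^{-1})I$ is invertible and has the same inertia as $B$.
\end{lemma}

\subsection{The upper bound}\label{sec:upper}
Use the notation of Subsection \ref{sec:multi}, with $\tau=\tr B^{-1}$. Put $\kappa=\|B^{-1}\|_F$, so that $\kappa_p\le\kappa\le2\kappa_p$ and $1/\delta_p\le\kappa$. We may assume that $\kappa$ is small. The ranks $r_k$ of the $P_k$ satisfy $\sum_kr_k/d_k^2\le\frac43\kappa^2$ and $\sqrt{r_k}\le\kappa d_k$.

We will find deterministic $a_k(z)$ with $|a_k(z)|\le13\kappa^2d_k$, such that the smallest admissible $\eta_k$ in Theorem \ref{thm:multi} satisfy
\begin{equation}\label{eq:eta}
\E\min\{1,\eta\}\le C\kappa.
\end{equation}
Here $\eta_k=\infty$ if $\Sigma_k(z)$ is undefined. The upper bound for $\Pi_p$ then follows from Theorem \ref{thm:multi}. The upper bound for $\Pi_S$ follows too, since $\tilde\Pi_S-\Pi_S$ is a signed sum of the $\tilde\Pi_p-\Pi_p$ with $p\in\partial S$.

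Fix $k$ and drop it from $d_k,r_k,P_k,Q_k,\Sigma_k$. Fix $z\in\{0,d/2\}$ and $t\in[C_0\sqrt r,d]$, where $C_0$ is a large constant. For $|\omega|\le3d/4$, put $\mu(\omega)=\tr Q(B-\omega)^{-1}Q$. Then $0\le\mu'\le16\kappa^2$ and $|\mu(0)-\tau|\le\sqrt r\,\kappa\le\kappa^2d$. Hence $|\mu(\omega)-\tau|\le13\kappa^2d$.

For $\sigma\in\{0,\pm1\}$, the map $\omega\mapsto z+\mu(\omega)-\tau+\sigma r/t$ is a $\frac12$-contraction of $[-3d/4,3d/4]$ into itself. Let $\omega_\sigma$ be its fixed point. Then $|\omega_\pm-\omega_0|\le2r/t\le2t$. We take $a_k(z)=z-\omega_0$, which does not depend on $t$.

Consider the deterministic matrices $B_\pm=(B-\omega_\pm)Q\pm tP$. They satisfy
\[
\|B_\pm^{-1}\|_F\le4\kappa+\sqrt r/t,\qquad\|B_\pm^{-1}\|\le4/t,\qquad\tr B_\pm^{-1}=\tau+\omega_\pm-z.
\]
Therefore
\[
X_\pm:=B_\pm+E+(\tr B_\pm^{-1})I=(B-z)Q+F+(\pm t+\omega_\pm-z)P.
\]
Both $X_+$ and $X_-$ have the $Q$-block $Q(H-z)Q$.

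Suppose that each $X_\pm$ has the inertia of $B_\pm$. By interlacing, the common block has at least as many positive eigenvalues as $BQ$ (use $X_+$), and at least as many negative ones (use $X_-$). So it is invertible and has the inertia of $BQ$. By (F2), its Schur complements satisfy
\[
\Sigma(z)+t+\omega_+-z>0,\qquad\Sigma(z)-t+\omega_--z<0
\]
on the range of $P$. Thus $\|\Sigma(z)-a_k(z)P\|\le3t$. Applying Lemma \ref{lem:gap} to $B_\pm$ for both values of $z$, we obtain
\[
\Prob(\eta_kd>3t)\le C\big(\kappa+\sqrt r/t\big)^{2-\gamma}t^{-\gamma}\qquad(C_0\sqrt r\le t\le d).
\]
Integration in $t$, together with $\sqrt r\le\kappa d$, gives
\[
\E\min\Big\{1,\Big(\eta_k-\frac{3C_0\sqrt r}d\Big)_+\Big\}\le C\Big(\kappa^{2-\gamma}d^{-\gamma}+\frac{r^{(1-\gamma)/2}}d\Big)\le C\kappa^{1-\gamma}d^{-\gamma}.
\]
Summing over the scales,
\[
\E\min\{1,\eta\}\le3C_0\Big(\sum_k\frac{r_k}{d_k^2}\Big)^{1/2}+C\kappa^{1-\gamma}\sum_kd_k^{-\gamma}\le C\kappa+C\kappa^{1-\gamma}\delta_p^{-\gamma}\le C\kappa.
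\]
This is \eqref{eq:eta}. \qed

\subsection{The lower bound}
Fix $p\in\partial S$, and let $B$ be as above. We first widen the gap if it is too small. Choose $h\ge0$ so that $B'=B+h\operatorname{sgn}(B)$ satisfies
\[
\kappa:=\|B'^{-1}\|_F=\min\{\|B^{-1}\|_F,c_0\},
\]
where $c_0$ is a small constant. It suffices to prove that $\E\|\tilde\Pi_S-\Pi_S\|\ge c\kappa$. Put $d=\delta_p+2h$, so that $1/d\le\kappa$. With $\tau=\tr B'^{-1}$, define
\[
H=B+E+\tau I,\quad H'=B'+E+\tau I,\quad G=(H-\ii d)^{-1},\quad M=(B-\ii d)^{-1}.
\]
Then $\|G\|,\|M\|\le1/d$ and $\kappa^2/5\le\|M\|_F^2\le2\kappa^2$.

\smallskip\noindent\emph{Step 1: $G$ is close to $M$.} We have $G-M=GH'(H'^{-1}-B'^{-1})B'M$ and $\|GH'\|,\|B'M\|\le2$. Apply \eqref{eq:eta} and \eqref{eq:inv} to $B'$. By Markov's inequality, outside an event of probability $C\sqrt\kappa$,
\begin{equation}\label{eq:GM}
\|G-M\|\le C\sqrt\kappa/d,\qquad\|G-M\|_F\le C\kappa^{3/2}.
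\end{equation}

To handle the exceptional event, we bound the moments of $L=\|G\|_F$. Let $G^e$ be $G$ with $\xi_e$ set to $0$. Then
\begin{equation}\label{eq:Ge}
G=(I-\xi_eGT_e)G^e,\qquad G-G^e=-\xi_e(I-\xi_eGT_e)G^eT_eG^e.
\end{equation}
For $e=(a,b)$, it follows that $|\tr(G-G^e)|\le C(|\xi_e|+\xi_e^2)\|G^ee_a\|\|G^ee_b\|$. The event $|\xi_e|\le2$ is independent of $G^e$ and has probability at least $3/4$. On this event, $\|G^ee_a\|\le2\|Ge_a\|$, and likewise for $b$. Since $L^2=d^{-1}\operatorname{Im}\tr G$, fact (F3) gives
\[
\Var(L^2)\le Cd^{-2}\sum_{a,b}\E\|Ge_a\|^2\|Ge_b\|^2=Cd^{-2}\,\E L^4.
\]
By \eqref{eq:GM}, $L\le2\kappa$ with probability at least $1/2$. Hence $\E L^2\le4\kappa^2+(2\Var(L^2))^{1/2}$. As $d$ is large, these two estimates give $\E L^4\le C\kappa^4$. Now \eqref{eq:GM} and the Cauchy--Schwarz inequality imply
\begin{equation}\label{eq:GM2}
\E\|G-M\|_F^2\le C\kappa^{9/4},\qquad\E\|G-M\|^2\le C\sqrt\kappa/d^2.
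\end{equation}

\smallskip\noindent\emph{Step 2: linearization.} One of the projections $\Pi_S$ and $I-\Pi_S$, which we call $\Pi'$, satisfies $\|\Pi'M\|_F^2\ge\kappa^2/10$. One of $u_p,u_{p+1}$, which we call $u$, satisfies $\Pi'u=0$. Also $\|Mu\|^2\ge4/(5d^2)$.

Let $f=Gu+MEMu$, and let $f^e$ be $f$ with $\xi_e$ set to $0$. Put $v_e=GT_eGu$ and $v_e^0=G^eT_eG^eu$. By \eqref{eq:Ge},
\[
f-f^e=-\xi_e\big(v_e^0-MT_eMu\big)+\xi_e^2GT_ev_e^0,\qquad v_e=(I-\xi_eGT_e)^2v_e^0.
\]
The second identity gives $\|v_e-v_e^0\|\le Cd^{-1}\|v_e\|$ when $|\xi_e|\le2$. Using independence as before,
\[
\E\|f-f^e\|^2\le C\,\E\big(\|v_e-MT_eMu\|^2+d^{-2}\|v_e\|^2\big).
\]
By (F3), \eqref{eq:T} and \eqref{eq:GM2},
\[
\E\|f-\E f\|^2\le C\,\E\big(d^{-2}\|G-M\|_F^2+\kappa^2\|G-M\|^2+d^{-4}L^2\big)\le C\kappa^{9/4}/d^2.
\]

\smallskip\noindent\emph{Step 3: conclusion.} The vector $\zeta=\Pi'MEMu$ is a sum of independent centered vectors. By \eqref{eq:T}, $\E\|\zeta\|^2\ge c\kappa^2/d^2$. Also $\E\|\zeta\|^4\le C(\E\|\zeta\|^2)^2$, so H\"older's inequality gives $\E\|\zeta\|\ge c\kappa/d$. For any fixed vector $v$, Jensen's inequality gives $\|v\|\le\E\|v-\zeta\|$, and hence $\E\|v-\zeta\|\ge\frac12\E\|\zeta\|$. Taking $v=\Pi'\E f$, we find
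\[
\E\|\Pi'Gu\|\ge c\kappa/d-C\kappa^{9/8}/d\ge c\kappa/(2d),
\]
provided that $c_0$ is small. On the other hand, $G$ commutes with $\tilde\Pi_S$, so
\[
\|\Pi'Gu\|=\|(\Pi'G-G\Pi')u\|\le2\|\tilde\Pi_S-\Pi_S\|/d.
\]
This completes the proof of Theorem \ref{thm:random}. \qed

\subsection{Proof of Corollary \ref{cor:random}}
In (i), we have $\kappa_p^2\le r/\delta_p^2+n/\lambda_p^2$. In (ii), $\max_{p\in\partial\{i\}}\kappa_p^2$ is within a factor $2$ of $\sum_{j\ne i}(\lambda_i-\lambda_j)^{-2}$.

In (iii), we may assume that $\kappa_p$ is small. Let $\mathcal E$ be the set of noise matrices for which the error is at most $C\kappa_p$ and $\tilde\lambda_p-\tilde\lambda_{p+1}\ge\delta_p/2$. By \eqref{eq:eta} and Theorem \ref{thm:multi}, $\Prob(E\in\mathcal E)\ge1/2$. By Gaussian isoperimetry \cite[Chapter 10]{BLM}, with probability at least $1-e^{-t^2/2}$ there is an $E'\in\mathcal E$ with $\|E-E'\|_F\le\sqrt2\,t$. The Davis--Kahan theorem shows that the leading projections of $A+E$ and $A+E'$ differ by at most $Ct/\delta_p$. \qed

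\section{Proof of the main lemma}\label{sec:lemma}
In this section, $B$ is the matrix of Lemma \ref{lem:gap}, and
\[
\tau=\tr B^{-1},\qquad\kappa=\|B^{-1}\|_F,\qquad\nu=(\tr B^{-4})^{1/4}\le\kappa.
\]
Since $\nu^2\le\kappa\|B^{-1}\|$, it suffices to bound the probability of failure by $C\kappa^{2-\varepsilon}\nu^\varepsilon$.

\subsection{The barrier}
Let $\mathcal O$ be the set of invertible symmetric matrices with the inertia of $B$. For $H\in\mathcal O$, put $G=H^{-1}$ and
\[
g_1=\frac\nu\kappa(\tr G-\tau),\qquad g_2=\frac{\tr G^2}{\kappa^2},\qquad g_4=\frac{\tr G^4}{\nu^4},\qquad V=g_1^2+g_2+g_4.
\]
Set $V=\infty$ outside $\mathcal O$. Then $V(B)=2$, and $V$ tends to infinity at the boundary of $\mathcal O$. On the set $\mathcal K=\{V\le5\}$, we have $\|G\|\le2\nu$.

Fix a smooth nondecreasing function $\psi$ that equals $0$ on $(-\infty,3]$ and $1$ on $[4,\infty]$. For $0\le t\le1$, let
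\[
\Psi_t(H)=\psi(V(H)-t).
\]
This is a smooth function on the space of all symmetric matrices. It equals $1$ outside $\mathcal K$, and $\Psi_0(B)=0$. We must bound $\E\Psi_1(B+E+\tau I)$.

For any symmetric $H$, put $R=(H-\ii/\nu)^{-1}$. For each coordinate $u$, define
\[
\ell_u=\|Re_u\|,\qquad\alpha_u=\kappa^{-1}\|Re_u\|+\nu^{-2}\|R^2e_u\|,
\]
and let $\Theta=\kappa^{-2}\|R\|_F^2+\nu^{-4}\|R^2\|_F^2$. Then
\[
\ell_u\le\nu,\qquad\ell_u\le\kappa\alpha_u,\qquad\alpha_u\le2,\qquad\sum_u\alpha_u^2\le2\Theta,\qquad\Theta\le5\text{ on }\mathcal K.
\]
These quantities are stable under the change of one entry:
\begin{equation}\label{eq:stable}
|\Theta(H+sT_e)-\Theta(H)|\le8,\qquad\alpha_u(H+sT_e)\le(1+4|s|\kappa)\,\alpha_u(H).
\end{equation}
The first bound follows from interlacing, since $T_e$ has rank at most $2$, and $\Theta$ is the trace of a function of $H$ with total variation at most $4$. For the second, let $R'$ correspond to $H+sT_e$, and use
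\[
R'=R-sR'T_eR,\qquad R'^2=R^2-sR'T_eR^2-sR'^2T_eR.
\]

\subsection{Changing one entry}
\begin{lemma}\label{lem:one}
There is an absolute constant $c_1>0$ with the following property. Let $H$ be symmetric, let $e=(a,b)$, and let $\phi(s)=\Psi_t(H+sT_e)$. With $\ell$ and $\alpha$ evaluated at $H$, put
\[
s_0=c_1(\ell_a\ell_b)^{-1/2},\qquad\omega=\nu\kappa\,\alpha_a^2\alpha_b^2.
\]
Then
\[
|\phi'(0)|+|\phi''(0)|\le C\nu\alpha_a\alpha_b,\qquad|\phi'''(s)|\le C(1+|s|)\,\omega\quad(|s|\le s_0).
\]
\end{lemma}

\begin{proof}
We may assume that the segment $\{H+sT_e:|s|\le s_0\}$ meets $\mathcal K$, since otherwise $\phi$ is constant on $[-s_0,s_0]$.

We first show that the whole segment lies in $\mathcal O$. We have $|R_{uv}|\le\sqrt{\ell_u\ell_v}$ and $\|Re_u\|\le\sqrt{\nu\ell_u}$. Hence $\|R(T_eR)^j\|\le2^j\nu(\ell_a\ell_b)^{j/2}$ for $j\ge1$. By the Neumann series, the matrix $R$ varies by at most $8c_1\nu$ along the segment. At a point of $\mathcal K$, its norm is at most $(4/5)^{1/2}\nu$. For small $c_1$, its norm is therefore at most $(9/10)^{1/2}\nu$ on the whole segment. So no matrix of the segment has an eigenvalue of modulus less than $1/(3\nu)$, and the segment lies in $\mathcal O$.

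In particular, $G=H^{-1}$ satisfies $\|G\|\le3\nu$, $\|Ge_u\|\le C\ell_u$ and $\|G^2e_u\|\le C\nu^2\alpha_u$. For $i\le5$, this gives
\begin{align}
|(G^i)_{uv}|&\le C\nu^{i-1}\min\{\ell_u,\ell_v\}&&(i\ge1),\label{eq:A}\\
|(G^i)_{uv}|&\le C\nu^i\min\{\alpha_u,\alpha_v\}&&(i\ge2),\label{eq:B}\\
|(G^i)_{uv}|&\le C\nu^i(\kappa/\nu)^{(4-i)_+}\alpha_u\alpha_v&&(i\ge2).\label{eq:C}
\end{align}

Fix $q\in\{1,2,4\}$ and write $g_q(H+sT_e)=\sum_jb_js^j$. Let $N_q$ be the coefficient of $\tr G^q$ in $g_q$, so that $N_q\nu^q\le1$. For $j\ge1$, the Neumann series bounds $|b_j|/N_q$ by a sum of at most $C^j$ products
\[
\prod_{l=1}^j|(G^{i_l})_{u_lv_l}|,\qquad i_l\ge1,\quad\sum_li_l=q+j.
\]
Among the $2j$ indices of each product, $j$ are equal to $a$ and $j$ are equal to $b$. We claim that
\begin{gather}
|b_j|\le C^j\min\{\ell_a\ell_b,\ \nu\kappa\alpha_a\alpha_b\}\,(\ell_a\ell_b)^{j/2-1}\qquad(j\ge2),\label{eq:bj}\\
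|b_1|\le C\nu\alpha_a\alpha_b,\qquad|b_3|\le C\omega.\label{eq:b13}
\end{gather}

To prove \eqref{eq:bj}, replace the minima in \eqref{eq:A} and \eqref{eq:B} by geometric means. Using \eqref{eq:A} for every factor gives the first bound. For the second, use \eqref{eq:B} for one factor with exponent at least $2$, and \eqref{eq:A} for the others. Then estimate two of the remaining terms $\sqrt{\ell_u}$ by $\sqrt{\kappa\alpha_u}$, choosing them so as to produce $\alpha_a\alpha_b$.

The bound on $b_1$ is \eqref{eq:C} with $i=q+1$. For $b_3$, the three pairs of indices are either $aa,ab,bb$ or $ab,ab,ab$. Apply \eqref{eq:C} to a factor with the largest exponent. From each of the other two factors extract one $\alpha$, using \eqref{eq:B}, or \eqref{eq:A} if its exponent is $1$. In both patterns, this can be done so as to produce $\alpha_a^2\alpha_b^2$. The product is then at most
\[
C\nu^{q+3}(\kappa/\nu)^{\theta}\alpha_a^2\alpha_b^2,\qquad\theta=(4-\max_li_l)_++\#\{l:i_l=1\}.
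\]
There are three cases.
\begin{itemize}
\item For $q=1$, the exponents are $(2,1,1)$, and $\theta=4$.
\item For $q=2$, they are $(3,1,1)$ or $(2,2,1)$, and $\theta=3$.
\item For $q=4$, they are $(5,1,1)$, $(4,2,1)$, $(3,3,1)$ or $(3,2,2)$, and $\theta\le2$.
\end{itemize}
After multiplication by $N_q$, the coefficient of $\alpha_a^2\alpha_b^2$ is at most $C\nu\kappa^3$, $C\nu^2\kappa$ and $C\nu\kappa^2$, respectively. This proves \eqref{eq:b13}.

Put $\pi_0=\min\{\ell_a\ell_b,\nu\kappa\alpha_a\alpha_b\}$. If $c_1$ is small, then \eqref{eq:bj} gives $|g_q''|\le C\pi_0$ and $|g_q''''|\le C\pi_0\ell_a\ell_b\le C\omega$ for $|s|\le s_0$. With \eqref{eq:b13}, we obtain
\[
|g_q'(s)|\le C(\nu\alpha_a\alpha_b+|s|\pi_0),\qquad|g_q'''(s)|\le C(1+|s|)\,\omega.
\]
On the segment, $\phi$ is a function of $(g_1,g_2,g_4)$ with bounded derivatives. Moreover $s^2\pi_0\le1$, so $|s|^3\pi_0^3\le|s|\pi_0^2\le|s|\omega$. The chain rule now gives the lemma.
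\end{proof}

\subsection{The drift}
Let $\partial_e$ and $\partial_I$ be the derivatives in the directions $T_e$ and $I$, and put $\mathcal L=\tau\partial_I+\frac12\sum_e\partial_e^2$. By \eqref{eq:T},
\[
\mathcal L\tr G^q=q(\tr G-\tau)\tr G^{q+1}+\frac q2\sum_{i=2}^q\tr G^i\,\tr G^{q+2-i}+\frac{q(q+1)}2\tr G^{q+2}.
\]
The shift $\tau$ has cancelled the only large term. On $\mathcal K$ we have
\[
|\tr G-\tau|\le3\kappa/\nu,\qquad\tr G^2\le5\kappa^2,\qquad|\tr G^3|\le C\kappa\nu^2,\qquad|\tr G^j|\le C\nu^j\quad(4\le j\le6).
\]
Substitution gives $|\mathcal Lg_q|\le C\kappa$ for $q=1,2,4$. By \eqref{eq:b13}, we also have $\sum_e(\partial_eg_q)^2\le C\nu^2$. So $\mathcal LV\le C\kappa\le1$ on $\mathcal K$, if $\kappa$ is small. Since $\psi'\ge0$, it follows that everywhere
\begin{equation}\label{eq:drift}
(\partial_t+\mathcal L)\Psi_t=\psi'\cdot(\mathcal LV-1)+\tfrac12\psi''\sum_e(\partial_eV)^2\le C\nu^2.
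\end{equation}

\subsection{Interpolation}
Let the $\chi_e$ be Bernoulli variables with mean $t$, independent of each other and of $E$. Put
\[
H_t=B+t\tau I+\sum_e\chi_e\xi_eT_e.
\]
Let $H^e$ be $H_t$ without the term $e$, and let $\phi_e(s)=\Psi_t(H^e+sT_e)$. Then
\begin{equation}\label{eq:interp}
\frac d{dt}\E\Psi_t(H_t)=\E(\partial_t+\mathcal L)\Psi_t(H_t)+\sum_e\E\Big[\phi_e(\xi_e)-\phi_e(0)-\tfrac12\phi_e''(\chi_e\xi_e)\Big].
\end{equation}

Fix $e$, condition on $H^e$, and drop the subscript $e$. The conditional mean of the bracket equals that of
\[
\Big[\phi(\xi)-\phi(0)-\xi\phi'(0)-\tfrac12\xi^2\phi''(0)\Big]+\tfrac12\big[\phi''(0)-\phi''(\chi\xi)\big].
\]
Apply Lemma \ref{lem:one} at $H^e$, and note that $s_0\ge c_1/\nu\ge1$. On the event $|\xi|\le s_0$, this expression is at most $C\omega(1+|\xi|)^4$ in absolute value. On the event $|\xi|>s_0$, it is at most $C+C\nu\alpha_a\alpha_b\xi^2$. Here we used $0\le\phi\le1$ and the global bound $|\phi''|\le C$, which follows from the same lemma applied at other points. By \eqref{eq:moment}, the conditional mean is at most
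\[
C\big(\omega+s_0^{-4-\varepsilon}+\nu\alpha_a\alpha_bs_0^{-2}\big)\le C(\nu\kappa+\nu^\varepsilon\kappa^4)\,\alpha_a^2\alpha_b^2\le C\kappa^{2-\varepsilon}\nu^\varepsilon\,\alpha_a^2\alpha_b^2,
\]
where $\alpha$ is evaluated at $H^e$.

The bracket vanishes unless the line $H^e+\mathbb RT_e$ meets $\mathcal K$. In that case $\Theta(H_t)\le13$, by \eqref{eq:stable}. With conditional probability at least $3/4$ we have $|\xi|\le2$, and then \eqref{eq:stable} gives $\alpha_u(H^e)\le2\alpha_u(H_t)$. Therefore the sum in \eqref{eq:interp} is at most
\[
C\kappa^{2-\varepsilon}\nu^\varepsilon\;\E\Big[1_{\{\Theta(H_t)\le13\}}\Big(\sum_u\alpha_u(H_t)^2\Big)^2\Big]\le C\kappa^{2-\varepsilon}\nu^\varepsilon.
\]
Combine this with \eqref{eq:drift}, and integrate \eqref{eq:interp} over $[0,1]$. We obtain
\[
\Prob(B+E+\tau I\notin\mathcal O)\le\E\Psi_1(H_1)\le C\kappa^{2-\varepsilon}\nu^\varepsilon,
\]
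which proves Lemma \ref{lem:gap}. \qed

\appendix
\section{Sharpness}

\subsection{Necessity of the terms in Theorem \ref{thm:main}}
Let $S=\{1,\dots,p\}$, $N=\{1,\dots,n\}$ and $A=\delta\Pi_S$, so that $r=n$ and $\bar\lambda$ is arbitrarily large. Let $u_j^TEu_k=x$ when exactly one of $j,k$ lies in $S$, and $u_j^TEu_k=0$ otherwise. Then $y=0$, and $\|Y\|=\rho=b$ for $m=0$, where $b=x\sqrt{p(r-p)}$. The problem reduces to a $2\times2$ block, and the error equals $\sin(\frac12\arctan(2b/\delta))$. This is asymptotic to $b/\delta$ as $x\to0$. So the first term of \eqref{eq:main} is needed, and so is the factor $\sqrt{p(r-p)}$ in Corollary \ref{cor:TV}.

In the $4\times4$ example following Corollary \ref{cor:TV}, we have $Y=\rho=0$, and the error is asymptotic to $\mu/\lambda$ as $\mu\to0$. So the second term is needed as well. Similar examples appear in \cite[Appendix D]{TV}.

\subsection{Necessity of four moments}
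Let $2<q<4$ and $L=n^{2/q}$. Let each $\xi_e$ be symmetric, with $|\xi_e|=L$ with probability $n^{-2}$. Otherwise let $|\xi_e|$ be the constant that makes the variance $1$. Then $\E|\xi_e|^q\le2$. For $A=(L/2)e_1e_1^T$, we have $\kappa_1=O(\sqrt n/L)=o(1)$.

With probability bounded away from $0$, exactly one $\xi_e$ has modulus $L$, and it has $e=(a,b)$ with $1<a<b$. Given this, the rest of $E$ has norm $O(\sqrt n)=o(L)$ with high probability. By the Davis--Kahan theorem, $\tilde u_1$ is then within $o(1)$ of the span of $e_a$ and $e_b$. Hence $\E\|\tilde\Pi_1-\Pi_1\|$ does not tend to $0$, and Theorem \ref{thm:random} fails under a bound on the $q$-th moments.

\begin{thebibliography}{99}
\bibitem{BFS} V. Bach, J. Fr\"ohlich, I. M. Sigal, \emph{Renormalization group analysis of spectral problems in quantum field theory}, Adv. Math. 137 (1998).
\bibitem{BBvH} A. S. Bandeira, M. T. Boedihardjo, R. van Handel, \emph{Matrix concentration inequalities and free probability}, Invent. Math. 234 (2023).
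\bibitem{BSS} J. Batson, D. A. Spielman, N. Srivastava, \emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. 41 (2012).
\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.
\bibitem{Biane} P. Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. 46 (1997).
\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{CDF} M. Capitaine, C. Donati-Martin, D. F\'eral, \emph{The largest eigenvalues of finite rank deformation of large Wigner matrices: convergence and nonuniversality of the fluctuations}, Ann. Probab. 37 (2009).
\bibitem{DK} C. Davis, W. M. Kahan, \emph{The rotation of eigenvectors by a perturbation. III}, SIAM J. Numer. Anal. 7 (1970).
\bibitem{JW} M. Jirak, M. Wahl, \emph{Perturbation bounds for eigenspaces under a relative gap condition}, arXiv:1803.03868.
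\bibitem{KY} A. Knowles, J. Yin, \emph{Anisotropic local laws for random matrices}, Probab. Theory Related Fields 169 (2017).
\bibitem{LWW} F. Liu, K. Wang, W. Wang, \emph{Geometric bias in eigenspace perturbation under random heterogeneous noise}, arXiv:2606.11263.
\bibitem{MV} O. Mangoubi, N. K. Vishnoi, \emph{Re-analyze Gauss: bounds for private matrix approximation via Dyson Brownian motion}, arXiv:2211.06418.
\bibitem{OVW1} S. O'Rourke, V. Vu, K. Wang, \emph{Random perturbation of low rank matrices: improving classical bounds}, arXiv:1311.2657.
\bibitem{OVW2} S. O'Rourke, V. Vu, K. Wang, \emph{Matrices with Gaussian noise: optimal estimates for singular subspace perturbation}, arXiv:1803.00679.
\bibitem{TV} P. Tran, V. Vu, \emph{New matrix perturbation bounds with relative strength: perturbation of eigenspaces}, arXiv:2409.20207.
\bibitem{TV2} P. Tran, V. Vu, \emph{Davis--Kahan theorem under a moderate gap condition}, arXiv:2510.22393.
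\bibitem{Wahl} M. Wahl, \emph{On the perturbation series for eigenvalues and eigenprojections}, arXiv:1910.08460.
\bibitem{Wang} K. Wang, \emph{Analysis of singular subspaces under random perturbations}, arXiv:2403.09170.
\bibitem{Zhang} F. Zhang (ed.), \emph{The Schur Complement and Its Applications}, Springer, 2005.
\bibitem{Zhong} Y. Zhong, \emph{Eigenvector under random perturbation: a nonasymptotic Rayleigh--Schr\"odinger theory}, arXiv:1702.00139.
\end{thebibliography}
\end{document}
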